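# Semileptonic Decay of $B$-Meson into Charmed States of Definite Spin and Parity and the Bjorken Sum Rule at Order $1/m_Q$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We resolve the Bjorken sum rule into channels of definite spin and parity $J^P$, at arbitrary recoil and including all first-order corrections in $1/m_c$ and $1/m_b$. The semileptonic width into each channel is then fixed by the quark masses, the elastic form factor of the $B$ meson and the subleading ground-state function $\xi_3$. Neither resonance saturation nor mass degeneracy of the excited states is assumed. We also show that Uraltsev's sum rule holds for physical form factors without first-order power corrections. For simple inputs, the corrections raise the branching ratio into positive-parity states from 1.4% to 2.3%.

---

The heavy quark effective theory (HQET) [1] gives a good account of $B\to D^{(*)}l\nu$, but the rest of the semileptonic width is still poorly understood. Excited charmed states carry a branching ratio of about 3%, more than half of which has not been identified [2]. The relative rates of the broad and narrow $P$-wave mesons have long been a puzzle [3]. Matsuda and Suzuki [4] used the Bjorken sum rule [5] to predict ${\rm Br}(B\to D^{**}l\nu)\simeq1.7\%$ from the elastic Isgur-Wise (IW) function. They worked with form factors in the heavy quark limit, gave all excited states one mass, neglected the continuum, and obtained only the sum over all $J^P$.

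Later work has gone further in several directions. Uraltsev [6] separated the two $P$-wave towers at zero recoil by means of the non-forward amplitude. Le Yaouanc, Oliver and Raynal [7] extended this to all spins and recoils at infinite quark mass. Leibovich, Ligeti, Stewart and Wise [8] showed that $1/m_c$ corrections to $B\to D^{**}$ are large, and that they bring in many unknown functions for each doublet. Power corrections are known for the forward sum rules [9,10], which do not separate the $J^P$ channels at finite recoil. The closest work to ours is that of Jugeau et al. [11]. Their non-forward sum rule includes $1/m_b$ corrections at leading order in $1/m_c$, and they used it, with one recoil set to zero, to constrain ground-state form factors.

In this letter we add the $1/m_c$ term to the non-forward sum rule and project it on partial waves. All unknown functions of the excited states drop out, and we obtain the width of every $J^P$ channel through first order in $1/m_Q$. To our knowledge this has not been done before. At infinite mass our projection is the inversion of the sum rules of Ref. [7], and we claim no novelty for that limit.

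We use the usual setting of these sum rules. Hard gluon corrections are omitted, and the sums are taken to converge at excitation energies of order $\Lambda_{\rm QCD}$. Leptons are massless. We write $\varepsilon_Q=1/2m_Q$, and $O(\varepsilon^2)$ means second order in $\Lambda_{\rm QCD}/m_{c,b}$.

Let $X$ be any charmed state, resonant or not, with mass $M_X$, spin $J$ and parity $P$, and put $\nu=P(-1)^J$. We work in its rest frame, $v'=(1,\mathbf 0)$. The $B$ meson has velocity $v=(w,s\mathbf n)$, and we define

$$
s=\sqrt{w^2-1},\qquad C=\sqrt{\tfrac{w+1}{2}},\qquad S=\sqrt{\tfrac{w-1}{2}},\qquad s=2CS .
$$

With $\mathcal M_X^\mu=\langle X|V^\mu-A^\mu|B\rangle/\sqrt{M_XM_B}$, the longitudinal and transverse amplitudes are

$$
L_X(r)=s\,\mathcal M_X^0-(w-r)\,\mathbf n\cdot\boldsymbol{\mathcal M}_X,\qquad T_X^2=\tfrac12|\mathbf n\times\boldsymbol{\mathcal M}_X|^2 . \tag{1}
$$

Polarization sums are understood. The decay rate is

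$$
\frac{d\Gamma_X}{dw}=\Gamma_0\,r^3s\left[|L_X(r)|^2+2\hat q^2\,T_X^2\right],\qquad \Gamma_0=\frac{G_F^2|V_{cb}|^2M_B^5}{48\pi^3}, \tag{2}
$$

where $\hat q^2=1-2rw+r^2$ and $r=M_X/M_B$. Until the widths are computed we treat $r$ as a free parameter. By parity, $L_X$ comes only from the axial current if $\nu=+1$, and only from the vector current if $\nu=-1$.

The only hadronic input is a pair of ground-state matrix elements. Let $y=v_i\cdot v_f$, $\Pi_{i,f}=(1+\gamma\cdot v_{i,f})/2$ and $\bar\Lambda=M_B-m_b$, and let $p_\mu=M_Bv_{i\mu}-iD_\mu$ act on the $b$ field. For any Dirac matrix $\Omega$, the standard parametrization [12] gives

$$
\frac{\langle B_f|\bar b\,\Omega\, b|B_i\rangle}{M_B}=\xi_B\,{\rm Tr}[\Pi_f\Omega\Pi_i]-\varepsilon_b\beta\,{\rm Tr}\big[\Pi_f\Omega(1-\Pi_i)+(1-\Pi_f)\Omega\Pi_i\big]+O(\varepsilon^2), \tag{3}
$$

$$
\frac{\langle B_f|\bar b\,\Omega\, p_\mu b|B_i\rangle}{M_B}={\rm Tr}\Big[\big(\tfrac12\alpha\,(v_i+v_f)_\mu-\xi_3\gamma_\mu\big)\Pi_f\Omega\Pi_i\Big]+O(\varepsilon). \tag{4}
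$$

Here $\xi(y)$ is the IW function, $\xi_3(y)$ is the subleading function of mass dimension one, and

$$
\xi_B=\xi+2\varepsilon_bL_1,\qquad \beta=\bar\Lambda\xi-2\xi_3=-L_4,\qquad \alpha=\frac{2(\bar\Lambda\xi+\xi_3)}{1+y}, \tag{5}
$$

with $L_1,L_4$ as defined by Falk and Neubert [12]. Equation (4) is their matrix element of $iD_\mu$, combined with $p=\bar\Lambda v_i-iD$ on the effective field.

Setting $\Omega=\gamma^\mu$ shows that $\xi_B$ is the elastic form factor of $\bar b\gamma^\mu b$ in the physical $B$ meson, so $\xi_B(1)=1$. It differs from the $B\to D$ form factor $h_+$ by $(\varepsilon_c-\varepsilon_b)L_1$. In first-order terms $\xi$ may be replaced by $\xi_B$, so there are only two independent functions.

We now derive the sum rule. Only the charm field is expanded:

$$
c=e^{-im_ct}\left(1+\varepsilon_c\,i\gamma\cdot D_\perp\right)h+O(\varepsilon_c^2),\qquad \Pi'h=h,\qquad \Pi'=\tfrac12(1+\gamma^0),
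$$

where $\perp$ denotes spatial components. The kinetic and chromomagnetic terms of the Lagrangian contain no time derivative of $h$. Hence the equal-time relation $\{h(\mathbf x),\bar h(\mathbf 0)\}=\Pi'\delta^3(\mathbf x)$ is not changed by them. The states $X$ and $B$ are eigenstates of the Hamiltonian including these terms.

The current is $\bar c\Gamma b=\bar h(1-\varepsilon_c\,i\gamma\cdot\overleftarrow D_\perp)\Gamma b$. Between $X$ and $B$, a total derivative $i\partial_\perp$ equals $M_Bv_\perp$, and $i\partial_0$ equals $M_Bw-(M_X-m_c)$. We use the first fact to move the derivative from $\bar h$ to $b$. We combine the second with $iD_0h=O(\varepsilon_c)$. This gives

$$
\begin{aligned}
\langle X|\bar c\Gamma b|B\rangle&=\langle X|\bar h\,(1-\varepsilon_c\,\gamma\cdot p_\perp)\Gamma b|B\rangle+O(\varepsilon^2),\\
(M_X-m_c)\langle X|\bar c\Gamma b|B\rangle&=\langle X|\bar h\,\Gamma p_0 b|B\rangle+O(\varepsilon).
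\end{aligned}\tag{6}
$$

The operators on the right do not depend on $X$ and contain no derivative of $h$.

Take two operators $\bar h\phi$ and $\bar h\phi'$ of this kind. Since every $X$ has zero momentum, completeness reads

$$
\sum_X\frac{\langle B_f|\bar\phi'h|X\rangle\langle X|\bar h\phi|B_i\rangle}{2M_X}
=\int d^3x\,e^{i\mathbf p_f\cdot\mathbf x}\langle B_f|\bar\phi'h(\mathbf x)\,\bar h\phi(\mathbf 0)|B_i\rangle
=\langle B_f|\bar\phi'\Pi'\phi|B_i\rangle. \tag{7}
$$

The last step uses the anticommutator and $h|B_i\rangle=0$.

In $\bar\phi'$ the operator $M_Bv_f+i\overleftarrow D$ acts on $\bar b$. By translation invariance it may be replaced by $p$ acting on $b$. Moreover $\{\Pi',\gamma\cdot p_\perp\}=\gamma\cdot p_\perp$. Let $\mathcal M_X$ and $\mathcal M'_X$ be the amplitudes, normalized as above, of $\bar c\Gamma b$ from $B_i$ and of $\bar c\Gamma'b$ from $B_f$. With $\bar\Gamma'=\gamma^0\Gamma'^\dagger\gamma^0$ we obtain

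$$
\begin{aligned}
K&\equiv\sum_X\mathcal M_X'^*\mathcal M_X=\frac{2}{M_B}\langle B_f|\bar b\,\bar\Gamma'(\Pi'-\varepsilon_c\,\gamma\cdot p_\perp)\Gamma\, b|B_i\rangle+O(\varepsilon^2),\\
E&\equiv\sum_X(M_X-m_c)\mathcal M_X'^*\mathcal M_X=\frac{2}{M_B}\langle B_f|\bar b\,\bar\Gamma'\Pi'\Gamma\,p_0 b|B_i\rangle+O(\varepsilon).
\end{aligned}\tag{8}
$$

For $\varepsilon_c=0$ the first line is the sum rule of Ref. [11]. The second is the non-forward form of the Voloshin sum rule [13].

The charm Lagrangian insertions do not appear in Eq. (8). They only mix states of equal $J^P$, such as the two $1^+$ mesons, and a complete sum does not depend on the basis. For this reason we classify states by $J^P$, which remains exact at finite $m_c$, and not by the spin of the light degrees of freedom.

To evaluate Eq. (8), take $v_i=(w,s\mathbf n)$ and $v_f=(w,s\mathbf n')$, with $\mathbf n,\mathbf n'$ in the 1-3 plane. Then

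$$
z=\mathbf n\cdot\mathbf n'=\cos\theta,\qquad y=1+s^2(1-z). \tag{9}
$$

Put $N=\boldsymbol\sigma\cdot\mathbf n$ and $N'=\boldsymbol\sigma\cdot\mathbf n'$. In the Dirac representation $\Pi_i=U\bar U$ and $1-\Pi_i=\gamma_5U\bar U\gamma_5$, where $U=\binom{C}{SN}$ is a $4\times2$ matrix.

Define $2\times2$ matrices $g,\tilde g$ by $\Gamma U=\binom{g}{-\tilde g}$. Vector and axial matrices anticommute with $\gamma_5$, so $\Gamma\gamma_5U=\binom{\tilde g}{-g}$. Primes denote the same objects for $\mathbf n'$. Inserting Eqs. (3) and (4) into Eq. (8) gives

$$
\begin{aligned}
K&=2\,{\rm tr}\Big[\xi_BR\,g'^\dagger g+\varepsilon_b\beta\,CS\,(N-N')(g'^\dagger\tilde g-\tilde g'^\dagger g)-\varepsilon_cQ_k\,(g'^\dagger\sigma_k\tilde g+\tilde g'^\dagger\sigma_kg)\Big],\\
E&=2\,{\rm tr}\big[Q_0\,g'^\dagger g\big],
\end{aligned}\tag{10}
$$

where

$$
\begin{aligned}
R&=C^2-S^2NN',\qquad Q_0=w\alpha R-\xi_3(C^2+S^2NN'),\\
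Q_k&=CS\big[\alpha(n+n')_kR-\xi_3(\sigma_kN'+N\sigma_k)\big].
\end{aligned}
$$

Up to a phase common to both sides, each current component is of one of two types:

$$
\text{I}:\ (g,\tilde g)=(a\kappa,\ b\kappa N),\qquad\qquad \text{II}:\ (g,\tilde g)=(b\kappa N,\ a\kappa).
$$

They are listed in Table 1. The labels $\perp$ and $\parallel$ there denote the directions transverse to $\mathbf n$ that are normal to, and lie in, the 1-3 plane.

**Table 1.** Components of the currents.

| Component | Type | $\kappa$ | $(a,b)$ |
|---|---|---|---|
| $x_0V^0+x_1\mathbf n\cdot\mathbf V$ | I | $1$ | $(x_0C+x_1S,\ x_0S+x_1C)$ |
| $x_0A^0+x_1\mathbf n\cdot\mathbf A$ | II | $1$ | $(x_0C+x_1S,\ x_0S+x_1C)$ |
| $A_\perp$ | I | $\sigma_2$ | $(C,S)$ |
| $V_\perp$ | II | $\sigma_2$ | $(C,S)$ |
| $V_\parallel$ | I | $\sigma_2$ | $(S,C)$ |
| $A_\parallel$ | II | $\sigma_2$ | $(S,C)$ |

The only trace that is not immediate is $\frac12{\rm tr}[Q_k(\sigma_kN+N'\sigma_k)]$. The terms $k=1,3$ together give $s[\alpha(1+z)-2\xi_3]$, and $k=2$ gives $-s\,\xi_3(1-z)$. For $\kappa=\sigma_2$ the first contribution changes sign. Therefore

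$$
\begin{aligned}
K_{\rm I}&=4a^2\xi_B(C^2-S^2z)+4abs\,[\,\varepsilon_b\beta(1-z)-\varepsilon_cG_\kappa],\\
K_{\rm II}&=4b^2\xi_B(C^2z-S^2)+4abs\,[-\varepsilon_b\beta(1-z)-\varepsilon_cG_\kappa],\\
E_{\rm I}&=4a^2\,[w\alpha(C^2-S^2z)-\xi_3(C^2+S^2z)],\\
E_{\rm II}&=4b^2\,[w\alpha(C^2z-S^2)-\xi_3(C^2z+S^2)],
\end{aligned}\tag{11}
$$

with

$$
G_1=\alpha(1+z)-\xi_3(3-z),\qquad G_{\sigma_2}=-(\alpha-\xi_3)(1+z).
$$

We next expand the hadronic side in helicity partial waves [14]. A rotation through $\theta$ takes $\mathbf n$ to $\mathbf n'$. A state of spin $J$ therefore contributes its squared amplitude times $P_J(z)$ to a longitudinal sum. For the combination $L_X$ we have $x_0=s$ and $x_1=r-w$, so that $a=S(1+r)$ and $b=-C(1-r)$. Type II collects the states with $\nu=+1$, and type I those with $\nu=-1$.

For the transverse sums we use the reflection in the 1-3 plane. It sends $|J,m\rangle$ to $\nu(-1)^m|J,-m\rangle$ and $|B\rangle$ to $-|B\rangle$. Thus $A_\perp$ and $V_\parallel$ create the combination $|J,1\rangle+\nu|J,-1\rangle$ and contribute with the Wigner functions $d^J_{11}+\nu d^J_{1,-1}$. The components $A_\parallel$ and $V_\perp$ contribute with $d^J_{11}-\nu d^J_{1,-1}$. The $VA$ interference cancels in $T_X^2$. Hence

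$$
\begin{aligned}
2\sum_Xd^J_{11}(\theta)\,T_X^2&=K_{A_\perp}+K_{V_\parallel}+K_{A_\parallel}+K_{V_\perp},\\
2\sum_X\nu\,d^J_{1,-1}(\theta)\,T_X^2&=K_{A_\perp}+K_{V_\parallel}-K_{A_\parallel}-K_{V_\perp}.
\end{aligned}\tag{12}
$$

We insert Eq. (11) and use the orthogonality of the $P_J$ and of the $d^J$. This gives our main result. **For every $J^P$, $w$ and $r$, up to $O(\varepsilon^2)$,**

$$
\boxed{
\begin{aligned}
\mathcal L_{J^P}\equiv\sum_{X\in J^P}|L_X(r)|^2&=\frac{2J+1}{2}\int_{-1}^1dz\,P_J(z)\,\ell_\nu,\\
\mathcal T_{J^P}\equiv\sum_{X\in J^P}T_X^2&=\frac{2J+1}{2}\int_{-1}^1dz\,\big[(1+z)\,d^J_{11}F+\nu(1-z)\,d^J_{1,-1}H\big],
\end{aligned}}\tag{13}
$$

where $\mathcal T=0$ for $J=0$, all form factors are taken at $y=1+s^2(1-z)$, and

$$
\begin{aligned}
\ell_\nu&=\nu(1-\nu r)^2\big[(w+\nu)^2z-s^2\big]\xi_B+2s^2(1-r^2)\big[\varepsilon_cG_1+\nu\varepsilon_b\beta(1-z)\big],\\
F&=w\,\xi_B+2s^2\varepsilon_c(\alpha-\xi_3),\\
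H&=w^2\xi_B+2s^2\varepsilon_b\beta .
\end{aligned}\tag{14}
$$

The sums weighted by $M_X-m_c$, which we call $\mathcal L^E$ and $\mathcal T^E$, are given at leading order by the same projections of

$$
\begin{aligned}
\ell^E_\nu&=\nu(1-\nu r)^2\big[(w+\nu)^2z\,(w\alpha-\nu\xi_3)-s^2(w\alpha+\nu\xi_3)\big],\\
F^E&=w^2(\alpha-\xi_3),\qquad H^E=w(w^2\alpha-\xi_3).
\end{aligned}\tag{15}
$$

Equation (15) replaces the assumption of a common mass. Define

$$
I(r)=\Gamma_0r^3\int_1^{(1+r^2)/2r}dw\,s\,\big[\mathcal L_{J^P}+2\hat q^2\,\mathcal T_{J^P}\big].
$$

Let $I^0$ be the same expression without the explicit $\varepsilon_{c,b}$ terms, and $I^E$ the one built from $\mathcal L^E$ and $\mathcal T^E$. Choose any reference mass with $M_*-m_c=O(\Lambda_{\rm QCD})$, and put $r_*=M_*/M_B$.

For each $X$ we expand the integral of Eq. (2) in $r$ about $r_*$, including its upper limit and holding $\mathcal M_X^\mu(w)$ fixed. The expansion parameter $(M_X-M_*)/M_B$ is of first order. Summing over $X$ gives

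$$
\boxed{\Gamma(B\to X_{J^P}\,l\nu)=I(r_*)+\frac1{M_B}\frac{d}{dr}\Big[I^E(r)-(M_*-m_c)I^0(r)\Big]_{r=r_*}+O(\varepsilon^2).}\tag{16}
$$

To this order the result does not depend on $M_*$. In the $0^-$ and $1^-$ channels, the $D$ and $D^*$ widths are to be subtracted to obtain the excited part. Every other channel, in particular $0^+$, $1^+$ and $2^+$, contains only excited states.

The sum over all states of one parity needs no angular integration. We have $P_J(1)=d^J_{11}(0)=1$, $P_J(-1)=(-1)^J$ and $d^J_{1,-1}(\pi)=(-1)^{J+1}$. So the kernels at $z=1$ give the sum over all states, and those at $z=-1$ give the sum weighted by $P$. With $f=3w(1+r^2)-2r(2w^2+1)$ and $\bar y=2w^2-1$,

$$
\begin{aligned}
\sum_{P=\pm}(\mathcal L+2\hat q^2\mathcal T)&=2f\big[1\mp w\,\xi_B(\bar y)\big]\\
&\quad+4s^2\big[\varepsilon_c\bar\Lambda(3-4rw+r^2)\mp\varepsilon_b\beta(\bar y)(1-4rw+3r^2)\big],\\
\sum_{P=\pm}(\mathcal L^E+2\hat q^2\mathcal T^E)&=2f\bar\Lambda\big[w\mp\xi(\bar y)\big].
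\end{aligned}\tag{17}
$$

Here each sum runs over the states of the indicated parity only. The formula of Ref. [4] follows if we add the two parities, subtract the elastic term $2f(w+1)\xi^2$, drop all first-order terms and use one mass.

Two components of the currents are protected against power corrections. For $(v-v')\cdot A$, Table 1 gives $a=0$ and $b=-2S$. For $(v+v')\cdot V$ it gives $a=2C$ and $b=0$. In both cases the explicit first-order terms of Eq. (11) vanish at every recoil. In particular, for $\nu=+1$,

$$
\sum_{X\in J^P}\frac{|\langle X|(v-v')\cdot A|B\rangle|^2}{M_XM_B}=8(2J+1)S^2\int_{-1}^1dz\,P_J(z)\,(C^2z-S^2)\,\xi_B+O(\varepsilon^2). \tag{18}
$$

In the notation of Ref. [8], the normalized axial amplitudes for $0^+$ and for $2^+$ are

$$
g_+(v+v')^\mu+g_-(v-v')^\mu,\qquad k_{A_1}e^{*\mu\alpha}v_\alpha+(k_{A_2}v^\mu+k_{A_3}v'^\mu)\,e^*_{\alpha\beta}v^\alpha v^\beta ,
$$

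where $e$ is the polarization tensor. Their contributions to the left side of Eq. (18) are $16S^4|g_-|^2$ and $\frac23s^4|k_{A_1}+(1-w)(k_{A_2}-k_{A_3})|^2$. We put $\xi_B=1-\rho_B^2s^2(1-z)+O(s^4)$ and let $w\to1$. Up to $O(\varepsilon^2)$ we find

$$
\sum_{2^+}|k_{A_1}(1)|^2=4\rho_B^2,\qquad \sum_{0^+}|g_-(1)|^2=\tfrac43\rho_B^2-1,
$$

and therefore

$$
\boxed{\sum_{2^+}|k_{A_1}(1)|^2-3\sum_{0^+}|g_-(1)|^2=3+O(\varepsilon^2).}\tag{19}
$$

At infinite mass $|k_{A_1}(1)|=2\sqrt3\,|\tau_{3/2}(1)|$ and $|g_-(1)|=2|\tau_{1/2}(1)|$, and Eq. (19) becomes Uraltsev's sum rule [6]. We have shown that it holds for the physical form factors without $1/m_c$ or $1/m_b$ corrections, although the individual terms receive them. First-order power corrections therefore cannot remove the dominance of the tensor form factors over the scalar ones in this relation.

We have checked Eqs. (13)–(17) in three ways.

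First, let $\Phi(w,r)=r^3sf$. The two parities together give

$$
\frac{d\Gamma}{dw}=4\Gamma_0\Big[\Phi\Big(w,\frac{m_c+w\bar\Lambda}{M_B}\Big)+2\varepsilon_c\bar\Lambda\,r^3s^3(3-4rw+r^2)\Big].
$$

By the identity $2f+(w-r)\partial_rf=s^2(2r-4w)$, this equals $4\Gamma_0(m_b/M_B)^5[\Phi+2\varepsilon_c\bar\Lambda\,\partial_w(s^2\Phi)]$ at $r=m_c/m_b$, through first order. That is the free quark spectrum with its recoil variable shifted by $2\varepsilon_c\bar\Lambda s^2$. Hence the inclusive width has no $1/m_Q$ correction, as required [15].

Second, let $\mathcal E_j=\sum_n\Delta_j^{(n)}|\tau_j^{(n)}(1)|^2$, where $\Delta_j^{(n)}$ are the $P$-wave excitation energies. It is known that $\bar\Lambda=4\mathcal E_{3/2}+2\mathcal E_{1/2}$ and $\xi_3(1)=2\mathcal E_{3/2}-2\mathcal E_{1/2}$ [6,10,13]. Near zero recoil the first-order term of $\mathcal L_{1^+}$ is then

$$
2s^2(1-r^2)\big[\varepsilon_c(\bar\Lambda+2\xi_3(1))+\varepsilon_b\beta(1)\big]=s^2(1-r^2)\big[16\varepsilon_c\mathcal E_{3/2}+4(3\varepsilon_b-\varepsilon_c)\mathcal E_{1/2}\big].
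$$

The $\mathcal E_{3/2}$ part reproduces the helicity-zero coefficient $s_1^{(1)}$ found state by state in Eq. (2.25) of Ref. [8].

Third, in the BPS limit [16] one has $\beta=0$ and $\xi_B=[2/(1+y)]^{3/2}$, and the $0^+$ channel is expected to decouple. Put $t=S^2/C^2$ and $D=1-2tz+t^2$, so that $1+y=2C^4D$. The averages over $z$ are

$$
\langle D^{-3/2}\rangle=\frac1{1-t^2},\qquad\langle zD^{-3/2}\rangle=\frac t{1-t^2},\qquad\langle(1+z)D^{-5/2}\rangle=\frac{3-t}{3(1-t)^2(1-t^2)} .
$$

They make both the leading term and the $1/m_c$ term of $\mathcal L_{0^+}$ vanish at every $w$.

To show the size of the corrections, we take from Ref. [4]

$$
|V_{cb}|=0.040,\qquad M_B=5.279\ {\rm GeV},\qquad\tau_B=1.537\ {\rm ps},\qquad M_*=2.444\ {\rm GeV}.
$$

We also choose

$$
\xi_B=\Big(\frac{2}{1+y}\Big)^2,\quad \xi_3=\tfrac13\bar\Lambda\xi_B,\quad\bar\Lambda=0.6\ {\rm GeV},\quad m_c=1.375\ {\rm GeV},\quad m_b=4.7\ {\rm GeV}.
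$$

This $\xi_B$ is the third trial function of Ref. [4] with unit slope. The set corresponds to a mean excitation energy of 0.4 GeV in both $P$-wave towers. These inputs are illustrative and are not a fit.

The $z$ integrals are elementary. The $w$ integrals were evaluated by hand with a two-point Gauss rule of weight $(w-1)^{3/2}$. The results are given in Table 2.

**Table 2.** Branching ratio $B\to X_{J^P}l\nu$ from Eq. (16), in %. Entries are rounded separately.

| | $0^+$ | $1^+$ | $2^+$ | Sum |
|---|---|---|---|---|
| Leading order, common mass | 0.06 | 0.54 | 0.76 | 1.36 |
| $\varepsilon_c$ and $\varepsilon_b$ terms of Eq. (14) | 0.11 | 0.52 | 0.17 | 0.80 |
| Mass distribution, Eq. (15) | 0.01 | 0.06 | 0.09 | 0.16 |
| Total | 0.18 | 1.12 | 1.01 | 2.31 |

Equation (17) gives 2.29% for all positive-parity states. The small difference comes from $J\ge3$, for which this $M_*$ is a poor expansion point.

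The first-order terms double the $1^+$ width and nearly triple the $0^+$ width, which nevertheless stays small. They are large because the leading amplitudes vanish at zero recoil [8]. Second-order terms may also be sizable. For example, the known zero-recoil sum rule [8,9] gives $\mathcal T_{1^+}(1)\ge\frac{16}{3}\varepsilon_c^2\mu_G^2\simeq0.25$ for a chromomagnetic parameter $\mu_G^2=0.35\ {\rm GeV}^2$. This term is not included in Table 2, so we expect the entries to be uncertain by several tens of percent.

The total fits within the observed excited-state fraction. The $2^+$ entry, however, is about three times the rate into $D_2^*(2460)$ alone, which is near 0.35% after isospin correction [17]. The difference must come from other $2^+$ states, from our inputs, or from radiative and second-order corrections. Our calculation does not decide among these. A precise prediction requires $\xi_B$ and $\xi_3$ up to $y\simeq2.4$, for instance from lattice QCD.

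The flavor of the spectator was not used anywhere. Equations (13)–(19) therefore hold also for $B_s$ decay, with its own $\xi_B$, $\xi_3$ and $\bar\Lambda$. In the $0^+$ channel they give the sum of $D_{s0}^*(2317)$, the $S$-wave $DK$ continuum and all higher states, whatever the internal structure of the resonance may be.

In summary, we have extended the Bjorken sum rule prediction for $B\to D^{**}l\nu$ to each $J^P$ channel separately and to first order in $1/m_c$ and $1/m_b$. The result, Eqs. (13)–(16), includes the continuum and the mass splittings and contains no parameter of any excited state. It yields a closed formula for the width into each parity, Eq. (17), and shows that Uraltsev's sum rule has no first-order power correction, Eq. (19). Radiative and $1/m_Q^2$ corrections remain to be computed.
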